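\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A second Simons inequality]{A second Simons inequality and Chern's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the squared length of the second fundamental form of a
closed minimal hypersurface $M$ in $S^{n+1}$. We prove that
$\int_M S(S-n)(S-n-\frac{n}{24})\ge0$, with equality only for the
equator and the Clifford minimal hypersurfaces. Thus the second gap
holds in integral form, with a constant linear in $n$ and with no
pointwise hypothesis. A refinement contains the pinching theorem for
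$n\le S\le n+\frac{n}{12}$, $n\ge5$. We also show that $M$ is Clifford
if $n\le S\le 2n-24\max_i\la_i^2$, where the $\la_i$ are the principal
curvatures.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$,
minimally immersed in the unit sphere $S^{n+1}$. We write $B$ for its
second fundamental form, $\la_1,\dots,\la_n$ for its principal
curvatures, and $S=|B|^2$. The equator has $S\equiv0$, and the Clifford
minimal hypersurfaces
$$S^k\left(\sqrt{\frac kn}\right)\times
S^{n-k}\left(\sqrt{\frac{n-k}{n}}\right),\qquad 1\le k\le n-1,$$
have $S\equiv n$. We also call $M$ Clifford when it covers one of these.

Simons \cite{si} proved that every $M$ satisfies
\begin{equation}\label{first}
\int_M S(S-n)\ge0.
\end{equation}
The first gap follows: if $S\le n$, then $S\equiv0$ or $S\equiv n$.
Chern--do Carmo--Kobayashi \cite{cdk} and Lawson \cite{l} showed that
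$S\equiv n$ forces $M$ to be Clifford. Chern's problem asks for the
next gap. The expected next value is $2n$, which is attained by
Cartan's isoparametric hypersurfaces for $n=3,6,12,24$.

For constant $S$, a second gap was found by Peng--Terng \cite{pt1}. It
was widened by Yang--Cheng \cite{yc}, Suh--Yang \cite{sy} and
Cheng--Li--Wei--Yin \cite{clwy}. Recently Li--Xu--Xu--Zhao \cite{lxxz}
proved that a constant $S>n$ exceeds $\frac85n$ when $n\ge4$.

When $S$ is allowed to vary, one looks for $\delta(n)>0$ such that
$n\le S\le n+\delta(n)$ implies $S\equiv n$. Such constants were found
in low dimensions by Peng--Terng \cite{pt2}, Cheng--Ishikawa \cite{ci},
Wei--Xu \cite{wx} and Zhang \cite{z}. Ding--Xin \cite{dx} settled all
dimensions, with $\delta(n)=\frac n{23}$ for $n\ge6$. Xu--Xu \cite{xx}
obtained $\frac n{22}$, and Lei--Xu--Xu \cite{lxx} obtained
$\frac n{18}$. The proofs in \cite{dx,xx,lxx} use both pointwise bounds
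on $S$. The lower one cannot simply be deleted, since Otsuki's immersed
examples \cite{o} have $S$ arbitrarily close to $n$. For embedded $M$,
Cui--Wang \cite{cw} and Li--Zhao \cite{lz} removed it, with a gap that
is respectively implicit and very small, and \cite{cw} also contains a
rigidity theorem under an integral smallness condition.

In this paper we show that the second gap, like the first, comes from
an integral inequality valid for every $M$. We assume no bound on $S$
from either side, and we do not assume embeddedness.

\begin{thm}\label{th1}
Every closed minimal hypersurface $M$ in $S^{n+1}$ satisfies
$$\int_M S(S-n)\left(S-n-\frac n{24}\right)\ge0.$$
Equality holds if and only if $M$ is totally geodesic or Clifford.
\end{thm}

Equivalently, $\int_M|\Delta B|^2\ge\frac n{24}\int_M|\n B|^2$. The
order $n$ of the constant is optimal, because in each even dimension
$n\ge4$ there is an isoparametric minimal hypersurface with $S=3n$. The
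constant can be doubled at the cost of a term that sees only the set
where $S>\frac{10}9n$. We write $t_+=\max\{t,0\}$.

\begin{thm}\label{th2}
If $n\ge5$, then every closed minimal hypersurface $M$ in $S^{n+1}$
satisfies
$$\int_M S(S-n)\left(S-n-\frac n{12}\right)
+\frac38\int_M S^2\left(S-\frac{10}{9}n\right)_+\ge0,$$
with equality if and only if $M$ is totally geodesic or Clifford. In
particular, $n\le S\le n+\frac n{12}$ implies that $M$ is Clifford.
\end{thm}

For $n\ge6$, Theorem \ref{th2} contains the pinching theorems of
\cite{dx,xx,lxx}. Our last result concerns the whole conjectured
interval. Put $f_m=\sum_i\la_i^m$.

\begin{thm}\label{th3}
If $n\le S\le2n$, then
$$\int_M(S-n)\big(S(2n-S)-24f_4\big)\le0,$$
with equality if and only if $M$ is Clifford. In particular, $M$ is
Clifford if $n\le S\le2n-24f_4/S$ at every point, and hence if
$n\le S\le 2n-24\max_i\la_i^2$ at every point.
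\end{thm}

Since $\mathrm{Ric}(e_i,e_i)=n-1-\la_i^2$ in principal directions, one
may take $\delta(n)=(1-24\varepsilon)n$ for hypersurfaces with
$\mathrm{Ric}\ge(1-\varepsilon)n$. This tends to the conjectured value
as $\varepsilon\to0$. A lower Ricci bound was used earlier for the
second gap in \cite{ci}.

We do not prove the conjecture $\delta(n)=n$, and our numerical
constants are not sharp. The conjecture would follow from
$\int_MS(S-n)(S-2n)\ge0$. Remark \ref{rem} shows that for $n\ge17$ this
inequality fails for a minimal hypersurface with two singular points.

As in \cite{dx,lxx}, we start from the formulas of Peng--Terng and an
estimate of Cheng--Ishikawa. Combining the Laplacians of $f_3$ and
$f_4$ is an idea from the case of constant $S$ \cite{yc,sy}, and the
tensor $K$ below appears there too; see \cite{lxxz}. The new step is
the estimate \eqref{key} for $\int_M|K|^2$. It is quadratic in $\n B$,
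so it avoids the term $\int_M|\n B|^3$, which is estimated in
\cite{dx,lxx} with the help of the pointwise pinching.

\section{Preliminaries}

Let $h=(h_{ij})$ be the matrix of $B$ with respect to a local
orthonormal frame and a local unit normal. Its covariant derivatives are
$h_{ijk}$ and $h_{ijkl}$, and $h_{ijk}$ is totally symmetric. At a given
point we take $h_{ij}=\la_i\delta_{ij}$. Define
$$\sr A=\sum_{i,j,k}\la_i^2h_{ijk}^2,\qquad
\sr B=\sum_{i,j,k}\la_i\la_jh_{ijk}^2,\qquad
\sr C=\sum_{i,j,k}\la_ih_{ijk}^2,$$
$$\sr F=\sum_{i,j}(\la_i-\la_j)^2(1+\la_i\la_j)^2
=2\big(Sf_4-f_3^2-S^2-S(S-n)\big).$$
We also use the vector fields $P=\frac12\n S$ and $W=\frac13\n f_3$,
with components
$$P_k=\sum_i\la_ih_{iik},\qquad W_k=\sum_i\la_i^2h_{iik}.$$
Everything that we integrate is unchanged when the normal is reversed,
so $M$ need not be orientable.

Simons' equation $\Delta h_{ij}=(n-S)h_{ij}$ gives
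\begin{align}
\dv P&=|\n B|^2-S(S-n),\label{S}\\
\dv W&=2\sr C-(S-n)f_3,\label{f3}\\
\tfrac14\Delta f_4&=2\sr A+\sr B-(S-n)f_4.\label{f4}
\end{align}
Integrating $\dv P$ and $\dv(SP)$, we get
\begin{equation}\label{ints}
\int_M|\n B|^2=\int_MS(S-n),\qquad
\int_M\big(S|\n B|^2+2|P|^2\big)=\int_MS^2(S-n).
\end{equation}
We quote two results that hold on every minimal hypersurface of
$S^{n+1}$. They are the formula of Peng--Terng \cite{pt2},
\begin{equation}\label{pt}
\tfrac12\Delta|\n B|^2=|\n^2B|^2+(2n+3-S)|\n B|^2
-3(\sr A-2\sr B)-6|P|^2,
\end{equation}
and the estimate of Cheng--Ishikawa \cite{ci},
\begin{equation}\label{chi}
|\n^2B|^2\ge\frac34\sr F+\frac{3S(S-n)^2}{2(n+4)}.
\end{equation}

We need the pointwise form of an integral identity from \cite{pt2}. Put
$X=h(W)-h^2(P)$. Since $\dv h=0$ and $\dv(h^2)=P$,
\begin{align*}
\dv h(W)&=2\sr B+\sum_{i,k}\la_i^2\la_kh_{iikk},\\
\dv h^2(P)&=|P|^2+\sr A+\sum_{i,k}\la_i^2\la_kh_{kkii}.
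\end{align*}
The Ricci identity
$h_{iikk}-h_{kkii}=(\la_i-\la_k)(1+\la_i\la_k)$ then gives
\begin{equation}\label{X}
\begin{aligned}
\dv X&=Sf_4-f_3^2-S^2-(\sr A-2\sr B)-|P|^2\\
&=\tfrac12\sr F+S(S-n)-(\sr A-2\sr B)-|P|^2.
\end{aligned}
\end{equation}
By \eqref{ints}, \eqref{pt} and \eqref{X},
$$\int_M|\n^2B|^2=\int_M\Big((S-2n)|\n B|^2+\frac32\sr F+3|P|^2\Big).$$
Comparing this with \eqref{chi}, we obtain
\begin{equation}\label{basic}
\int_M(2n-S)|\n B|^2\le
\int_M\Big(3|P|^2+\frac34\sr F-\frac{3S(S-n)^2}{2(n+4)}\Big).
\end{equation}

Where $S>0$, define
$$a=\frac{f_3}{S},\qquad K=h^2-ah-\frac Sn I,$$
and put $K=0$ where $S=0$. Then
\begin{equation}\label{K}
|K|^2=f_4-\frac{f_3^2}S-\frac{S^2}n,\qquad
\frac12\sr F=S|K|^2+\frac{S(S-n)^2}n.
\end{equation}
Since $(\la_i-\la_j)^2\le2S$,
$$Sf_4-f_3^2=\frac12\sum_{i\ne j}\la_i^2\la_j^2(\la_i-\la_j)^2
\le S(S^2-f_4).$$
Adding the inequality $Sf_4-f_3^2\le Sf_4$, we find
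\begin{equation}\label{Kbd}
|K|^2\le\Big(\frac12-\frac1n\Big)S^2.
\end{equation}

\section{New Estimates of $|K|^2$}

Where $S>0$, define
$$\sr N=|P|^2-\sr A-3\sr B+2a\sr C+\frac1S\langle3W-2aP,W\rangle,$$
and put $\sr N=0$ where $S=0$.

\begin{lem}\label{l1}
We have $n\int_M|K|^2=\int_M\sr N$.
\end{lem}

\begin{proof}
Let $Y=\frac14\n f_4-aW$, so that
$Y_k=\sum_{i,j}(h^3-ah^2)_{ij}h_{ijk}$. The map $h\mapsto h^3-ah^2$ is
homogeneous of degree three and smooth away from $h=0$. Hence $Y$
extends to a $C^1$ vector field on $M$, with $\dv Y=0$ where $S=0$.
Where $S>0$ we have $S\n a=3W-2aP$, and \eqref{f3}, \eqref{f4} give
$$\dv Y=2\sr A+\sr B-2a\sr C-\frac1S\langle3W-2aP,W\rangle
-(S-n)\Big(f_4-\frac{f_3^2}S\Big).$$
Adding \eqref{X} and using \eqref{K}, we get
$\dv(X+Y)=n|K|^2-\sr N$ on all of $M$.
\end{proof}

The estimate of $\sr N$ will be reduced to the following inequality in
three variables. All decimals below are exact.

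\begin{lem}\label{l2}
Let $0\le c\le1$, $s=\sqrt{1-c^2}$ and $2c^2-1.03\le a\le1$. For real
$x,y,z$ put $p=cz+sy$ and $q=c^2z+sx$. Then
\begin{align*}
\Phi:={}&5x^2+(6c-4a)xy+\big(\tfrac32+c^2-2ac\big)y^2
+\big(\tfrac12+4c^2-2ac\big)z^2\\
&-3q^2+2apq-\tfrac35p^2\ \ge\ 0.
\end{align*}
\end{lem}

\begin{proof}
Since $\Phi$ is affine in $a$, it suffices to treat $a=1$ and
$a=2c^2-1.03$. Expanding gives $\Phi=\Phi_0+2cs\,zL+mz^2$, where
\begin{align*}
\Phi_0&=(2+3c^2)x^2+2\big(3c-a(1+c^2)\big)xy+(0.9+1.6c^2-2ac)y^2,\\
L&=(a-3c)x+(ac-0.6)y,\\
m&=0.5+0.4c^2+cs^2(3c-2a).
\end{align*}
If $\kappa\ge0$, $m\ge0$ and $\kappa m\ge c^2s^2$, then
$\Phi\ge\Phi_0-\kappa L^2$. The binary form $\Phi_0-\kappa L^2$ has
determinant $D-\kappa N$, where
\begin{align*}
D&=1.8-3.1c^2+4.8c^4+2ac-a^2(1+c^2)^2,\\
N&=0.72-1.62c^2+14.4c^4-a(0.6c+9.6c^3)\\
&\qquad-a^2(0.3-2.4c^2+3c^4)+2a^3c^3.
\end{align*}
In each case we choose a continuous function $\kappa(c)$ as above and
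show that $D-\kappa N>0$ on $[0,1]$. At $c=0$ the coefficient of $x^2$
in $\Phi_0-\kappa L^2$ will be positive. By continuity the form is then
positive definite for all $c\in[0,1]$, which proves the lemma.

\emph{Case $a=1$.} Take $\kappa=1/(1+2c)$. Since $c(1-c)\le\frac14$ and
$c^2(1-c)\le\frac4{27}$,
$$m-(1+2c)c^2s^2=\big(0.5-2c(1-c)\big)
+c^2\big(0.4-2c^2(1-c)\big)\ge0.$$
Moreover,
\begin{align*}
(1+2c)D-N&=0.1+(1-c)(0.28+4.48c+2.6c^2-7.6c^4)\\
&\ge0.1-0.24(1-c)c^4>0.
\end{align*}
At $c=0$ the coefficient of $x^2$ is $1$.

\emph{Case $a=2c^2-1.03$.} Take $\kappa=c/4$. With $t=c-0.6$,
\begin{align*}
m-4cs^2&=0.5-1.94c+3.4c^2-2.06c^3-3c^4+4c^5\\
&=0.03728-0.0848t+t^2(1.144-1.34c+1.8c^2+4c^3)\\
&\ge0.03728-0.0848t+0.89t^2>0.
\end{align*}
Next,
\begin{align*}
4D-cN={}&2.9564-8.64173c-5.0252c^2+13.83784c^3+25.413854c^4\\
&-0.1293c^5-9.0508c^6-21.96c^7+8.72c^8+12c^9-16c^{10}.
\end{align*}
On $[0,1]$ the last four terms add up to at least
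$-21.96c^7+4.72c^8\ge-17.24c^6$, and $c^5\le c^4$. So, now with
$t=c-0.4$,
\begin{align*}
4D-cN&\ge2.95-8.65c-5.03c^2+13.8c^3+25.2c^4-26.4c^6\\
&=0.1053856-1.220816t+t^2r(c),
\end{align*}
where
$$r(c)=14.7268+27.2016c+12.528c^2-21.12c^3-26.4c^4
\ge14.7268-7.7904c^2>6.9.$$
Since $1.220816^2<4\times0.105\times6.9$, we get $4D-cN>0$. At $c=0$
the coefficient of $x^2$ is $2$.
\end{proof}

\begin{lem}\label{l3}
At every point of $M$,
$$\sr N\le\frac12S|\n B|^2+\frac25|P|^2.$$
\end{lem}

\begin{proof}
We may assume $S>0$. Both sides are homogeneous of degree two in
$(\la_i)$, so we may normalize $S=1$. Then $a=\sum_i\la_i^3\in[-1,1]$,
and we must show that
\begin{equation}\label{goal}
\tfrac12|\n B|^2+\sr A+3\sr B-2a\sr C
-3|W|^2+2a\langle P,W\rangle-\tfrac35|P|^2\ge0.
\end{equation}
By the symmetry of $h_{ijk}$, the first four terms equal
$\frac13\sum_{i,j,k}\pi_{ijk}h_{ijk}^2$, where
$$\pi_{ijk}=\tfrac32-\tfrac12(\la_i^2+\la_j^2+\la_k^2)
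+\tfrac32(\la_i+\la_j+\la_k)^2-2a(\la_i+\la_j+\la_k).$$
For distinct $i,j,k$ we have $\pi_{ijk}\ge1-\frac23a^2>0$, and we
discard these terms. The remaining part of \eqref{goal} is
$\sum_k\Psi_k$, where
$$\Psi_k=\sum_{i\ne k}\pi_{iik}h_{iik}^2+\tfrac13\pi_{kkk}h_{kkk}^2
-3W_k^2+2aP_kW_k-\tfrac35P_k^2.$$

Fix $k$. Reversing the normal does not change $\Psi_k$, so we may assume
$c:=\la_k\ge0$. Put $s=(\sum_{i\ne k}\la_i^2)^{1/2}$. Then
$c^2+s^2=1$, and $s>0$ by minimality. We have
$$a\ge c^3-s^3=2c^2-1-(1-c)(1-s)(s-c).$$
With $t=c+s\in[1,\sqrt2]$, the last product is at most
$\frac12(t-1)^2\sqrt{2-t^2}$. This function is largest at $t=\frac43$,
where it equals $\sqrt2/54<0.03$. Therefore
\begin{equation}\label{arange}
2c^2-1.03\le a\le1.
\end{equation}

Now $\frac13\pi_{kkk}=\frac12+4c^2-2ac$ and $\pi_{iik}=d(\la_i,1)$,
where
$$d(x,y)=5x^2+(6c-4a)xy+\big(\tfrac32+c^2-2ac\big)y^2.$$
The determinant of $d$ is $\frac{15}2-(4c^2-2ac+4a^2)$. If $a\ge0$, the
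bracket is at most $6$. If $a<0$, then $a^2\le-a\le1.03-2c^2$ by
\eqref{arange}, so the bracket is at most $5(c^2+a^2)<6$. Thus $d$ is
positive definite.

Let $x$ and $y$ be the components of the vectors
$(\la_ih_{iik})_{i\ne k}$ and $(h_{iik})_{i\ne k}$ along the unit vector
$(\la_i/s)_{i\ne k}$. Write $d$ as a sum of two squares of linear forms
and apply the Cauchy--Schwarz inequality to each. This gives
$$\sum_{i\ne k}\pi_{iik}h_{iik}^2
=\sum_{i\ne k}d(\la_ih_{iik},h_{iik})\ge d(x,y).$$
With $z=h_{kkk}$ we have $P_k=cz+sy$ and $W_k=c^2z+sx$. Hence
$\Psi_k\ge\Phi\ge0$ by \eqref{arange} and Lemma \ref{l2}.
\end{proof}

By Lemmas \ref{l1} and \ref{l3}, every closed minimal hypersurface
satisfies
\begin{equation}\label{key}
n\int_M|K|^2\le\int_M\Big(\frac12S|\n B|^2+\frac25|P|^2\Big).
\end{equation}

\section{Proof of Theorems}

We write $u=S-n$. If $Su^2\equiv0$, then $S\equiv0$ or $S\equiv n$ by
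connectedness, so $M$ is totally geodesic or Clifford \cite{cdk,l}.
Conversely, these hypersurfaces give equality in Theorems \ref{th1} and
\ref{th2}, and the Clifford ones give equality in Theorem \ref{th3}.

\subsection{Proof of Theorem \ref{th1}}

Substituting \eqref{K} into \eqref{basic}, we have
$$\int_M(2n-S)|\n B|^2\le
\int_M\Big(3|P|^2+\frac32S|K|^2+\frac{6Su^2}{n(n+4)}\Big).$$
Write $\frac32S=\frac53n+\frac16(9S-10n)$ and apply \eqref{key} to the
term $\frac53n|K|^2$. We obtain
\begin{align*}
2n\int_M|\n B|^2\le{}&\frac{11}6\int_M\big(S|\n B|^2+2|P|^2\big)\\
&+\int_M\Big(\frac{6Su^2}{n(n+4)}+\frac16(9S-10n)|K|^2\Big).
\end{align*}
By \eqref{ints}, this is
\begin{equation}\label{master}
\int_M\Big\{\Big(11+\frac{36}{n(n+4)}\Big)Su^2-nSu
+(9S-10n)|K|^2\Big\}\ge0.
\end{equation}
Since $S(9S-10n)=S(10u-S)\le25u^2$, \eqref{Kbd} gives
$$(9S-10n)|K|^2\le25\Big(\frac12-\frac1n\Big)Su^2.$$
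As $\frac{36}{n(n+4)}<\frac{25}n$, it follows from \eqref{master} that
$\int_M(\frac{47}2Su^2-nSu)\ge0$. Therefore
$$\int_MSu\Big(u-\frac n{24}\Big)\ge\frac1{48}\int_MSu^2.$$
This proves the inequality, and equality forces $Su^2\equiv0$.\qed

\subsection{Proof of Theorem \ref{th2}}

For $n\ge5$ we have $\frac{36}{n(n+4)}\le\frac45$. By \eqref{Kbd},
$(9S-10n)|K|^2\le\frac92S^2(S-\frac{10}9n)_+$. Dividing \eqref{master}
by $12$, we get
$$\int_MSu\Big(u-\frac n{12}\Big)
+\frac38\int_MS^2\Big(S-\frac{10}9n\Big)_+\ge\frac1{60}\int_MSu^2.$$
This proves the inequality and identifies the case of equality. If
$0\le u\le\frac n{12}$, the left side is nonpositive, so
$u\equiv0$.\qed

\subsection{Proof of Theorem \ref{th3}}

Put $w=2-S/n\in[0,1]$, so that $u=n(1-w)$. Consider the following
functions of $S$, where a prime denotes $d/dS$:
$$\phi=-\frac n{12}(7w+5w^4),\qquad
\mu=2\phi'-3=\frac{20w^3-11}6.$$
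They satisfy
$$\frac7{12}(2n-S)\le-\phi\le2n-S,\qquad
-\frac{11}6\le\mu\le\frac32,\qquad
0\le-S\mu'=10w^2(2-w)\le10.$$
By \eqref{basic},
$\int_M\big((2n-S)|\n B|^2-3|P|^2-\frac34\sr F\big)\le0$. To this
integrand we add the divergence of $\phi P+\mu X+\frac{11}{12}\n f_4$,
computed from \eqref{S}, \eqref{f4} and \eqref{X}. The terms in $|P|^2$
cancel by the choice of $\mu$, and we get
\begin{equation}\label{QZ}
\int_M\Big((2n-S+\phi)|\n B|^2+\sr Q+\sr Z\Big)\le0,
\end{equation}
where
\begin{align*}
\sr Q&=\tfrac{11}3(2\sr A+\sr B)-\mu(\sr A-2\sr B)
+2\mu'\langle X,P\rangle,\\
\sr Z&=-\tfrac12\big(\tfrac32-\mu\big)\sr F+(\mu-\phi)Su
-\tfrac{11}3uf_4.
\end{align*}
The first term of \eqref{QZ} is nonnegative.

We claim that $\sr Q\ge0$. We have $|\sr B|\le\sr A$ and
$\sr A+2\sr B=\frac13\sum(\la_i+\la_j+\la_k)^2h_{ijk}^2\ge0$. Checking
the endpoints $\mu=-\frac{11}6$ and $\mu=\frac32$, we find
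$$\mu(\sr A-2\sr B)\le2(2\sr A+\sr B).$$
Moreover,
$$2\sr A+\sr B=\sum_{i,j,k}(\la_i^2+\la_i\la_j+\la_j^2)h_{ijk}^2
\ge3\sum_{i,k}\la_i^2h_{iik}^2\ge\frac3S|W|^2,$$
and so
$$\langle X,P\rangle=\sum_k(\la_kP_kW_k-\la_k^2P_k^2)
\le\frac14|W|^2\le\frac S{12}(2\sr A+\sr B).$$
Thus $2\mu'\langle X,P\rangle\ge-\frac53(2\sr A+\sr B)$, and the claim
follows.

To estimate $\sr Z$, note that $\frac12\sr F\le S(f_4-S)$ and
$f_4\ge S^2/n\ge S$. Also,
$$\Big(\frac32-\mu\Big)S=\frac{10}3u\,(2+w+w^2-w^3)\le10u.$$
Hence
$$\sr Z\ge u\Big((10+\mu-\phi)S-\frac{41}3f_4\Big)
\ge\frac7{12}\,u\Big(S(2n-S)-\frac{164}7f_4\Big).$$
Now \eqref{QZ} yields
$$\int_Mu\big(S(2n-S)-24f_4\big)\le-\frac47\int_Muf_4.$$
This proves the inequality, and equality forces $u\equiv0$. If
$n\le S\le2n-24f_4/S$, the integrand on the left is nonnegative, so
equality holds. Finally, $f_4\le S\max_i\la_i^2$.\qed

\begin{rem}\label{rem}
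Let $n\ge7$, and let $M_0\subset S^{n+1}$ be the spherical suspension of
a Clifford minimal hypersurface of $S^n$. It is minimal, and it is
smooth except at the two poles. If $r$ is the distance from a pole, then
$S=(n-1)/\sin^2r$, and the volume element is proportional to
$\sin^{n-1}r\,dr$. The recursion for $\int_0^\pi\sin^jr\,dr$ gives
$$\frac{\int_{M_0}S^2}{\int_{M_0}S}=n+\frac3{n-4},\qquad
\frac{\int_{M_0}S^3}{\int_{M_0}S^2}=n+\frac5{n-6},$$
and therefore
$$\frac{\int_{M_0}S(S-n)^2}{\int_{M_0}S(S-n)}
=\frac{2n^2-2n+15}{3(n-6)}=\frac23n+O(1).$$
For $n\ge17$ this is less than $n$, that is,
$\int_{M_0}S(S-n)(S-2n)<0$. The vector fields used to prove Theorem
\ref{th1} are $O(r^{-5})$ near a pole, so that proof remains valid on
$M_0$. No argument of the same kind can therefore replace $\frac n{24}$
by more than $\frac23n+O(1)$. We do not know the best constant for
smooth $M$.
\end{rem}

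\end{document}
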